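\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Td}{T_{\rm diag}}
\newcommand{\To}{T_{\rm off}}
\newcommand{\fo}{f_{\rm o}}

\begin{document}

\title{A Short Proof of Stability for $N$ Fermions and an Impurity with Point Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moser and Seiringer that $N$ fermions of unit mass, coupled by point interactions to a particle of mass $m$, have an energy bounded below uniformly in $N$ whenever a certain supremum of integrals $\Lambda(m)$ is less than $1$. The proof reduces the problem to an inequality for one particle. We also prove this inequality with an elementary constant in place of $\Lambda(m)$. This removes the numerical computation on which the case of equal masses depended, and extends the known range of stability from $m\geq 0.36$ to $m\geq 1/4$.
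\end{abstract}

\section{Introduction}

Point interactions describe forces whose range is negligible, such as those in a cold Fermi gas near a Feshbach resonance \cite{Z}. For two particles they lead to a solvable model \cite{AGHH}. For three or more the energy can be unbounded from below. This is the Thomas effect \cite{T}, and for fermions its occurrence depends on the masses.

The subject of this note is the formal Hamiltonian
\begin{equation}
H=-\frac1{2m}\Delta_{x_0}-\frac12\sum_{i=1}^N\Delta_{x_i}+\gamma\sum_{i=1}^N\delta(x_0-x_i)
\end{equation}
of $N\geq2$ identical fermions and one impurity in $\R^3$. It is defined through a quadratic form \cite{DFT,FT}, and is called stable if this form is bounded from below. Correggi, Dell'Antonio, Finco, Michelangeli and Teta \cite{CDFMT} proved instability below $m\approx0.0735$, and stability above a mass that grows with $N$; see also \cite{CFT}. Moser and Seiringer \cite{MS} removed the dependence on $N$. Their criterion is $\Lambda(m)<1$, with $\Lambda(m)$ given in \eqref{Lambda} below. They verify it analytically for $m\geq1.76$. To reach $m\geq0.36$, and with it the case $m=1$, they use a rearrangement argument followed by numerical integration and optimization over two parameters. To our knowledge this range has not been improved since; see the review \cite{C}.

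Our proof needs only the Schur test and a few explicit integrals. We allot to each fermion a share of the positive part of the form, which leaves an inequality for functions of a single momentum. The theorem of \cite{MS}, with its original constant, follows from this in a few lines. Neither the spectral decomposition of \cite[Lemmas 1--4]{MS} nor a Schur test in many variables is needed. The main new point is that the one-particle inequality can be settled by hand if one does not take the absolute value of the kernel. Only odd functions matter, and on these the kernel has a sign after folding onto a half-space. A test function with two opposite poles then gives an elementary bound, valid for all masses, which implies stability for $m\geq1/4$.

Several ingredients come from earlier work. The shift of momenta and the positivity on even functions appear in \cite{CDFMT,MS}. The use of permutation symmetry and of weights $q_i^2$ to absorb the factor $N-1$ is due to \cite{MS}, as is the test function in Section~\ref{sec:1}. Griesemer and Linden \cite{GL} apply the Schur test with the other momenta held fixed in two dimensions. Folding onto a half-space is a standard device for Hardy inequalities for odd functions. We have not found the argument of Section~\ref{sec:2} in the literature.

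\section{Model and Main Results}

We work in the center-of-mass frame, with the normalization of \cite{MS}, and write $\e=1/(m+1)$. For $\mu>0$ and $q_i\in\R^3$, set
\begin{align}
G(q_1,\dots,q_N)&=\Big((1-\e)\sum\nolimits_i q_i^2+\e\big(\sum\nolimits_i q_i\big)^2+\mu\Big)^{-1},\\
L(q_1,\dots,q_{N-1})&=2\pi^2\Big((1-\e)\sum\nolimits_i q_i^2+\e(1-\e)\big(\sum\nolimits_i q_i\big)^2+\mu\Big)^{1/2}.
\end{align}
For an antisymmetric function $\xi\in H^{1/2}_{\rm as}(\R^{3(N-1)})$, define $G\xi$ by
\[
\widehat{G\xi}(q_1,\dots,q_N)=G(q_1,\dots,q_N)\sum_{i=1}^N(-1)^{i+1}\hat\xi(q_1,\dots,q_{i-1},q_{i+1},\dots,q_N),
\]
and, with $\vec q=(q_1,\dots,q_{N-2})$, let
\begin{equation}
\Td(\xi)=\int L\,|\hat\xi|^2,\qquad
\To(\xi)=(N-1)\int\overline{\hat\xi(s,\vec q)}\,G(s,t,\vec q)\,\hat\xi(t,\vec q)\dd s\dd t\dd\vec q .
\end{equation}
The form $F_\alpha$, $\alpha\in\R$, acts on the functions $u=w+G\xi$ with $w\in H^1_{\rm as}(\R^{3N})$ as
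\begin{equation}\label{F}
F_\alpha(u)=\int G^{-1}|\hat w|^2-\mu\|u\|_2^2+N\big(\alpha\|\xi\|_2^2+\Td(\xi)+\To(\xi)\big).
\end{equation}
The pair $(w,\xi)$ is determined by $u$, because $G\xi\notin H^1$ unless $\xi=0$. As usual, the form and its domain do not depend on $\mu$. Indeed, by the identity $G_\mu-G_\nu=(\nu-\mu)G_\mu G_\nu$, replacing $\mu$ by $\nu$ changes $N(\Td+\To)$ by $(\nu-\mu)\langle G_\nu\xi,G_\mu\xi\rangle$, and the first two terms of \eqref{F} by the opposite amount.

Given $K\in\R^3$ and $Q>0$, put
\begin{equation}\label{bC}
b=\frac K{m+2},\qquad C=(1-\e)Q^2+\frac{1-\e^2}{\e}\,b^2,\qquad \ell(x)=\big((1-\e^2)x^2+C\big)^{1/2}.
\end{equation}
The constant of Moser and Seiringer is
\begin{equation}\label{Lambda}
\Lambda(m)=\sup_{x,K\in\R^3,\,Q>0}\frac{(x-b)^2+Q^2}{\pi^2(m+1)\,\ell(x)^{1/2}}\int_{\R^3}\frac{|x\cdot y|}{(x^2+y^2+C)^2-(2\e\,x\cdot y)^2}\,\frac{\mathrm d y}{(y-b)^2\,\ell(y)^{1/2}} .
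\end{equation}
This is the expression in \cite{MS} after the substitution $x=s+b$, $y=t+b$. The function called $\ell_m(s,K,Q)$ there equals $\ell(s+b)$.

\begin{theorem}[Moser--Seiringer]\label{thm1}
Let $m>0$, $N\geq2$ and $\mu>0$. Every $\xi\in H^{1/2}_{\rm as}(\R^{3(N-1)})$ satisfies
\begin{equation}\label{main}
\To(\xi)\geq-\Lambda(m)\,\Td(\xi).
\end{equation}
If $\Lambda(m)<1$, then $F_\alpha$ is closed and, with $\alpha_-=\max\{-\alpha,0\}$,
\begin{equation}\label{lower}
F_\alpha(u)\geq-\left(\frac{\alpha_-}{2\pi^2(1-\Lambda(m))}\right)^2\|u\|_2^2 .
\end{equation}
\end{theorem}

The second result makes it unnecessary to evaluate $\Lambda(m)$. Define
\begin{equation}\label{lambda}
\lambda(m)=\max\left\{\frac{v\,(1+1/m-v)}{3+2v/(m+1)}\ :\ 0\leq v\leq\frac{m+1}{m(m+2)}\right\}.
\end{equation}

\begin{theorem}\label{thm2}
Theorem~\ref{thm1} also holds with $\lambda(m)$ in place of $\Lambda(m)$. Moreover, $\lambda(m)<1$ for all $m\geq1/4$.
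\end{theorem}

For $m\geq1/4$, the form $F_\alpha$ therefore defines a self-adjoint Hamiltonian with a lower bound independent of $N$. We have $\lambda(1)=8/33\approx0.24$, and $\lambda(m)\sim1/(3m)$ for large $m$. The values found numerically in \cite{MS} are $\Lambda(1)\approx0.34$ and $\Lambda(m)\approx1/(2\sqrt2\,m)$. We do not claim that $\lambda\leq\Lambda$ for every $m$; both bounds are proved for all masses.

\section{Preliminaries}

We use the Schur test in the following form. If $k\geq0$ is a symmetric kernel and $0<\phi<\infty$ almost everywhere, then
\begin{equation}\label{schur}
\iint|f(x)|\,k(x,y)\,|f(y)|\dd x\dd y\leq\int\frac{|f(x)|^2}{\phi(x)}\left(\int k(x,y)\phi(y)\dd y\right)\mathrm d x .
\end{equation}
This follows from $2|f(x)f(y)|\leq|f(x)|^2\phi(y)/\phi(x)+|f(y)|^2\phi(x)/\phi(y)$. We write $\langle f,kf\rangle=\iint\overline{f(x)}k(x,y)f(y)\dd x\dd y$.

In the notation \eqref{bC}, let
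\begin{equation}\label{g}
g(x,y)=\frac1{x^2+y^2+2\e\,x\cdot y+C}=\frac1{(y+\e x)^2+\ell(x)^2},\qquad
\theta(x)=\frac{(x-b)^2}{(x-b)^2+Q^2}.
\end{equation}
From now on, $f$ is a function on $\R^3$ with $\int\ell|f|^2<\infty$. Since $g\leq(1-\e)^{-1}(x^2+y^2)^{-1}$ and $\int y^{-2}(x^2+y^2)^{-1}\dd y=2\pi^2/|x|$, the choice $\phi(y)=y^{-2}$ in \eqref{schur} gives
\begin{equation}\label{conv}
\langle|f|,g|f|\rangle\leq\frac{2\pi^2}{1-\e}\int|x|\,|f|^2\leq c_m\int\ell\,|f|^2 .
\end{equation}
Thus $\langle f,gf\rangle$ converges absolutely.

\begin{lemma}\label{lem1}
Suppose that $\kappa\geq0$ is such that, for all $K$, $Q$ and $f$,
\begin{equation}\label{one}
\langle f,gf\rangle\geq-2\pi^2\kappa\int\theta\,\ell\,|f|^2 .
\end{equation}
Then $\To\geq-\kappa\,\Td$ for all $N\geq2$ and $\mu>0$.
\end{lemma}

\begin{proof}
Fix $\vec q$, and take $K=\sum_{i\leq N-2}q_i$ and $Q^2=\sum_{i\leq N-2}q_i^2+\mu/(1-\e)$. Completing the square, with $(1+\e)b=\e K$, gives
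\begin{equation}\label{shift}
G(s,t,\vec q)=g(s+b,t+b),\qquad L(s,\vec q)=2\pi^2\ell(s+b).
\end{equation}
Apply \eqref{one} to $f(x)=\hat\xi(x-b,\vec q)$ and integrate over $\vec q$. Renaming $s$ as $q_{N-1}$, we get
\[
\To(\xi)\geq-\kappa\,(N-1)\int\theta_{N-1}\,L\,|\hat\xi|^2,\qquad
\theta_i=\frac{q_i^2}{\sum_{j\leq N-1}q_j^2+\mu/(1-\e)} .
\]
Since $L|\hat\xi|^2$ is a symmetric function, we may replace $(N-1)\theta_{N-1}$ by $\sum_i\theta_i\leq1$.
\end{proof}

\begin{lemma}\label{lem2}
Let $\fo(x)=\frac12(f(x)-f(-x))$ and
\[
O(x,y)=\frac{g(x,-y)-g(x,y)}2=\frac{2\e\,x\cdot y}{(x^2+y^2+C)^2-(2\e\,x\cdot y)^2}.
\]
Then $\langle f,gf\rangle\geq-\langle f,Of\rangle=\langle\fo,g\fo\rangle$.
\end{lemma}

\begin{proof}
We have $g=E-O$ with $E(x,y)=\int_0^\infty e^{-\tau(x^2+y^2+C)}\cosh(2\e\tau\,x\cdot y)\dd\tau$. Expanding the hyperbolic cosine,
\[
\langle f,Ef\rangle=\sum_{n\ {\rm even}}\int_0^\infty e^{-\tau C}\,\frac{(2\e\tau)^n}{n!}\left|\int f(x)\,e^{-\tau x^2}x^{\otimes n}\dd x\right|^2\mathrm d\tau\geq0 .
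\]
Fubini's theorem applies by \eqref{conv}, as the series for $E$ has non-negative terms. The equality in the lemma holds because $E$ is even and $O$ is odd in each variable.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:1}

Apply \eqref{schur} with $k=|O|$ and $\phi(y)=(y-b)^{-2}\ell(y)^{-1/2}$. The definition \eqref{Lambda} says precisely that
\[
\frac1{\phi(x)}\int|O(x,y)|\,\phi(y)\dd y\leq2\pi^2\Lambda(m)\,\theta(x)\,\ell(x).
\]
By Lemma~\ref{lem2}, \eqref{one} holds with $\kappa=\Lambda(m)$, and Lemma~\ref{lem1} gives \eqref{main}.

The remaining assertions use only that $\To\geq-\kappa\Td$ for all $\mu>0$, with some $\kappa<1$. Take $\mu>\mu_0=\alpha_-^2(2\pi^2(1-\kappa))^{-2}$. Since $L\geq2\pi^2\sqrt\mu$,
\[
\alpha\|\xi\|_2^2+\Td(\xi)+\To(\xi)\geq(1-\kappa)\big(1-\sqrt{\mu_0/\mu}\,\big)\Td(\xi).
\]
Hence $F_\alpha(u)\geq-\mu\|u\|_2^2$, and $\mu\downarrow\mu_0$ gives \eqref{lower}. For fixed $\mu>\mu_0$, this estimate together with \eqref{conv} and \eqref{shift} shows that $F_\alpha(u)+\mu\|u\|_2^2$ is bounded above and below by positive multiples of $\|w\|_{H^1}^2+\|\xi\|_{H^{1/2}}^2$. This quantity also controls $\|u\|_2^2$, because $\int G^2\dd q_i\leq\pi^2/\sqrt\mu$. The domain is therefore complete in the form norm, that is, $F_\alpha$ is closed. \hfill\qed

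\section{Proof of Theorem~\ref{thm2}}\label{sec:2}

We have to prove \eqref{one} with $\kappa=\lambda(m)$. By dominated convergence we may assume $b\neq0$, and by a rotation $b=(|b|,0,0)$. Our test functions are
\[
\phi_j(y)=\frac{y_j}{(y-b)^2\,(y+b)^2},\qquad j=1,2,3,
\]
where $y_j$ is the $j$th coordinate of $y$.

\begin{lemma}\label{lem3}
If $h>0$ and $a\in\R^3$ has $a_j>0$, then
\begin{equation}\label{int}
\int_{\R^3}\frac{\phi_j(y)}{(y-a)^2+h^2}\dd y\leq\frac{2\pi^2a_j}{h\,(3h^2+2a^2+2b^2)} .
\end{equation}
\end{lemma}

\begin{proof}
From $(y^2+r^2)^{-1}=\int(4\pi|p|)^{-1}e^{-r|p|+ip\cdot y}\dd p$ and Plancherel's theorem we obtain
\begin{equation}\label{basic}
\int\frac{\mathrm dy}{((y-a)^2+h^2)((y-c)^2+\delta^2)}=2\pi^2\int_h^\infty\frac{\mathrm dr}{(a-c)^2+(r+\delta)^2}
\end{equation}
for $c\in\R^3$ and $\delta>0$. By monotone convergence this also holds for $\delta=0$. We claim that the left side of \eqref{int} is at most $2\pi^2a_jJ$, where
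\[
J=\int_h^\infty\frac{\mathrm dr}{((a-b)^2+r^2)((a+b)^2+r^2)} .
\]
For $j=1$ there is equality, by \eqref{basic} and $4|b|\,\phi_1(y)=(y-b)^{-2}-(y+b)^{-2}$.

For $j=2,3$ we use Feynman's formula $(AB)^{-1}=\int_0^1(\sigma A+(1-\sigma)B)^{-2}\dd\sigma$. With $c=(2\sigma-1)b$ and $\delta^2=4\sigma(1-\sigma)b^2$, it gives
\begin{equation}\label{feyn}
\frac1{((y-b)^2+r^2)((y+b)^2+r^2)}=\int_0^1\frac{\mathrm d\sigma}{((y-c)^2+\delta^2+r^2)^2}.
\end{equation}
Differentiate \eqref{basic} in $c_j$ and evaluate at this $c$, for which $c_j=0$. Since $(r+\delta)^2\geq\delta^2+r^2$,
\[
\int\frac{y_j\dd y}{((y-a)^2+h^2)((y-c)^2+\delta^2)^2}\leq2\pi^2a_j\int_h^\infty\frac{\mathrm dr}{((a-c)^2+\delta^2+r^2)^2}.
\]
Integrating over $\sigma$ and using \eqref{feyn} on both sides proves the claim.

Finally, let $M=(a-b)^2+(a+b)^2=2a^2+2b^2$. Substituting $r=h/\tau$ and applying Jensen's inequality to the concave function $t\mapsto t/(h^2+Mt)$, we find
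\[
J\leq\int_h^\infty\frac{\mathrm dr}{r^2(r^2+M)}=\frac1h\int_0^1\frac{\tau^2\dd\tau}{h^2+M\tau^2}\leq\frac1{h\,(3h^2+M)} .\qedhere
\]
\end{proof}

\medskip\noindent\emph{Step 1: Odd functions.} We show that every odd $f$ satisfies
\begin{equation}\label{odd}
-\langle f,gf\rangle\leq\int W|f|^2,\qquad W(x)=\frac{2\pi^2\e\,(x-b)^2(x+b)^2}{\ell(x)\,\big(3\ell(x)^2+2\e^2x^2+2b^2\big)} .
\end{equation}
Both quadratic forms are invariant under the three reflections $x_j\mapsto-x_j$. We may therefore assume that $f$ has a definite parity in each coordinate. It is then odd in at least one of them, say $x_j$. Let $y'$ be the image of $y$ under this reflection, and let $\Omega=\{x:x_j>0\}$. Then
\[
-\langle f,gf\rangle=2\iint_{\Omega\times\Omega}\overline{f(x)}\,k(x,y)\,f(y)\dd x\dd y,\qquad k(x,y)=g(x,y')-g(x,y).
\]
The kernel $k$ is symmetric, and it is positive on $\Omega\times\Omega$ because $x\cdot y'<x\cdot y$ there. The function $\phi_j$ is positive on $\Omega$ and changes sign under both $y\mapsto y'$ and $y\mapsto-y$. Hence, for $x\in\Omega$,
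\[
\int_\Omega k(x,y)\phi_j(y)\dd y=-\int_{\R^3}g(x,y)\phi_j(y)\dd y=\int_{\R^3}\frac{\phi_j(y)\dd y}{(y-\e x)^2+\ell(x)^2}\leq W(x)\,\phi_j(x),
\]
by \eqref{g} and Lemma~\ref{lem3} with $a=\e x$, $h=\ell(x)$. The Schur test on $\Omega$ gives \eqref{odd}.

\medskip\noindent\emph{Step 2: General functions.} By the Cauchy--Schwarz inequality,
\begin{equation}\label{share}
|\fo(x)|^2\leq\rho(x)\,\frac{\theta(x)|f(x)|^2+\theta(-x)|f(-x)|^2}2,\qquad\rho(x)=\frac1{2\theta(x)}+\frac1{2\theta(-x)} .
\end{equation}
As $W\rho$ is even, Lemma~\ref{lem2} and \eqref{odd} yield $\langle f,gf\rangle\geq-\int W\rho\,\theta|f|^2$. It remains to check that $W\rho\leq2\pi^2\lambda(m)\ell$.

Let $z=x^2+b^2$ and $v=\e z/\ell^2$. We have $(x-b)^2(x+b)^2\rho=(x-b)^2(x+b)^2+Q^2z\leq z(z+Q^2)$, and so
\[
\frac{W\rho}{2\pi^2\ell}\leq\frac{\e z\,(z+Q^2)}{\ell^2(3\ell^2+2\e^2z)}=\frac v{3+2\e v}\cdot\frac{z+Q^2}{\ell^2}.
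\]
By \eqref{bC}, $\ell^2\geq(1-\e^2)z+(1-\e)Q^2$. This implies
\[
v\leq\frac\e{1-\e^2}=\frac{m+1}{m(m+2)},\qquad\frac{z+Q^2}{\ell^2}\leq\frac1{1-\e}-v=1+\frac1m-v .
\]
Thus \eqref{one} holds with $\kappa=\lambda(m)$. Lemma~\ref{lem1} and the second paragraph of Section~\ref{sec:1} give the first assertion of the theorem.

\medskip\noindent\emph{Step 3: The range of masses.} The quotient in \eqref{lambda} is less than $1$ if and only if
\[
v^2-\Big(1+\frac{1-m}{m(m+1)}\Big)v+3>0 .
\]
For $m\geq1/4$ the expression in parentheses is at most $17/5$. Since $(17/5)^2<12$, the inequality holds for all $v\geq0$. \hfill\qed

\begin{remark}
Passing to $|O|$, as in Section~\ref{sec:1}, forgets that only the odd part of $f$ contributes. Section~\ref{sec:2} uses this fact twice. The odd test function keeps the angular cancellation in the kernel, and \eqref{share} lets the points $x$ and $-x$ share the cost. The stability of the system for all $N$ in the range $0.0735<m<1/4$ is not settled here.
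\end{remark}

\begin{thebibliography}{99}

\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H\o egh-Krohn, H.~Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., Amer. Math. Soc. (2004).

\bibitem{C} Y.~Castin, \emph{Open questions for strongly interacting Fermi gases with zero-range interactions}, arXiv:2410.20866.

\bibitem{CDFMT} M.~Correggi, G.~Dell'Antonio, D.~Finco, A.~Michelangeli, A.~Teta, \emph{Stability for a system of $N$ fermions plus a different particle with zero-range interactions}, Rev. Math. Phys. \textbf{24}, 1250017 (2012).

\bibitem{CFT} M.~Correggi, D.~Finco, A.~Teta, \emph{Energy lower bound for the unitary $N+1$ fermionic model}, EPL \textbf{111}, 10003 (2015).

\bibitem{DFT} G.~Dell'Antonio, R.~Figari, A.~Teta, \emph{Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60}, 253--290 (1994).

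\bibitem{FT} D.~Finco, A.~Teta, \emph{Quadratic forms for the fermionic unitary gas model}, Rep. Math. Phys. \textbf{69}, 131--159 (2012).

\bibitem{GL} M.~Griesemer, U.~Linden, \emph{Stability of the two-dimensional Fermi polaron}, Lett. Math. Phys. \textbf{108} (2018); arXiv:1709.02691.

\bibitem{MS} T.~Moser, R.~Seiringer, \emph{Stability of a fermionic $N+1$ particle system with point interactions}, Commun. Math. Phys. \textbf{356}, 329--355 (2017); arXiv:1609.08342.

\bibitem{T} L.~H.~Thomas, \emph{The interaction between a neutron and a proton and the structure of $H^3$}, Phys. Rev. \textbf{47}, 903--909 (1935).

\bibitem{Z} W.~Zwerger (ed.), \emph{The BCS--BEC Crossover and the Unitary Fermi Gas}, Lecture Notes in Physics \textbf{836}, Springer (2012).

\end{thebibliography}

\end{document}
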